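\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hh}{\widehat h}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\LO}{\Lambda^{O(1)}}
\newenvironment{proof}{\par\noindent{\bf Proof.---}\ }{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{EFFECTIVE DIOPHANTINE APPROXIMATION ON AN ABELIAN VARIETY, STARTING FROM POINTS CLOSE TO THE ORIGIN}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper bounds the height of the exceptional points in the two theorems of \cite{Fa}, inside any group generated by good approximations to the origin. The bound is effective and does not depend on the number field. The abelian variety, the subvariety and the rank of the group are arbitrary.

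Let $A$ be an abelian variety over a number field $K$, let $X$ be a closed subvariety, $v$ a place of $K$, and $H$ the multiplicative height attached to an ample divisor. The theorems in question read as follows.

\medskip\noindent{\bf Theorem} (G. Faltings). {\it For each $\varepsilon>0$, only finitely many $x\in A(K)\setminus X$ satisfy $\dist_v(x,X)<H(x)^{-\varepsilon}$. If $X$ contains no translate of a nonzero abelian subvariety, then $X(K)$ is finite.}\medskip

Farhi \cite{Far} counted the exceptions to the first statement explicitly when $X$ is the origin of an elliptic curve, and R\'emond \cite{Re2} counted the points in the second. Their methods do not bound heights. Linear forms in logarithms do so when $X$ is finite, and the Manin--Dem'janenko method does so for curves under a condition on the rank (see \cite{CVV}).

Another route is Bombieri's use of an \emph{anchor}, a known good approximation which controls all larger ones \cite{Bo1,Bo3}. In higher dimension, the inequalities of Faltings and R\'emond in their usual form require several widely spaced points on or near $X$. We show that approximations to the origin, which are the points counted in \cite{Far}, serve as anchors for all subvarieties of a given degree at once. The closest earlier result that we know is the theorem of Amoroso, Masser and Zannier \cite{AMZ}. It bounds heights, also independently of the field, for subgroups of a torus moving in a one-parameter family.

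Proofs of an effective form of Vojta's conjecture for points of bounded degree have recently been announced by OpenAI and by Alp\"oge (see the introduction of \cite{Me}). We do not use them. They would make Faltings's theorems effective in each fixed degree, whereas our Theorems \ref{T1} and \ref{T2} involve neither the degree nor the discriminant.

We do not treat arbitrary groups, and for them a bound independent of the field is impossible. Indeed, take an algebraic point $x$ of huge height on a curve $X\subset A$. It is a multiple of a point $P$ with $1\le\hh(P)\le4$.

\section{Notation and results}

For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value of $\Q$, and put $n_v=[K_v:\Q_v]/[K:\Q]$. Put $e_v=1$ if $v$ is infinite and $e_v=0$ otherwise. For a vector or polynomial $F\ne0$, let $H_v(F)$ be the largest absolute value of a coefficient. Let $L_v(F)$ be the sum of these absolute values if $v$ is infinite, and $H_v(F)$ otherwise. The height is $h(F)=\sum_v n_v\log H_v(F)$.

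We embed $A$ in $\PP^N$ by a symmetric very ample line bundle $L$, with the origin at $(1:0:\cdots:0)$. The N\'eron--Tate height is denoted by $\hh$. As in \cite{Far}, we put
$$\dist_v(x,0)=\max_{j\ge1}|x_j|_v\,/\,H_v(x)\le1 .$$
We use two properties of this distance.
\begin{description}
\item[i)] By the product formula, for $x\neq0$ and any set $S$ of places,
\begin{equation}\label{liou}
\sum_{v\in S}n_v\log\dist_v(x,0)\ge-h(x).
\end{equation}
\item[ii)] There are a computable $\eta\ge1$, depending only on the embedded variety $A$, and numbers $c_v\ge0$ with $\sum n_vc_v\le\eta$, such that (see \S\ref{form})
\begin{equation}\label{eta}
|h-\hh|\le\eta,\qquad \dist_v(x\pm y,0)\le e^{c_v}\max\{\dist_v(x,0),\dist_v(y,0)\}.
\end{equation}
\end{description}

Throughout, $X$ is the zero set in $A$ of finitely many nonzero forms $f$ over $K$, of degree at most $d\ (\ge1)$ and height at most $h_X$. We put
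$$\dist_v(x,X)=\max_f\frac{|f(x)|_v}{H_v(f)H_v(x)^{\deg f}} .$$
Let $Z_X$ be the union of the translates of nonzero abelian subvarieties of $A_{\Qb}$ which are contained in $X$. It is empty, for example, when $X$ is an irreducible curve of geometric genus at least $2$.

Let $S$ be a finite set of places, with weights $\lambda_v\ge0$ such that $\sum_{v\in S}n_v\lambda_v=1$. Put $\lambda_v=0$ outside $S$. For $0<\varepsilon\le1$ we consider the two systems
\begin{align}
\dist_v(P,0)&\le\exp(-\lambda_v\varepsilon\hh(P))\qquad(v\in S),\tag{I}\\
\dist_v(x,X)&\le\exp(-\lambda_v\varepsilon\hh(x))\qquad(v\in S).\tag{II}
\end{align}
Every point of $X$ satisfies (II). Nothing changes if $K$ is enlarged and each place above $v$ is given the weight $\lambda_v$. We do this whenever convenient.

\begin{theorem}[First main theorem]\label{T1}
For each $r\ge1$ there is a computable $\kappa\ge1$, depending only on $N$, $\deg A$ and $r$, with the following property. Put $C=(2d/\varepsilon)^\kappa$. Let $P_1,\dots,P_r\in A(K)$ be solutions of {\rm(I)} with $C\eta\le\hh(P_j)\le H$. Then every solution $x\in A(K)\setminus Z_X$ of {\rm(II)} satisfies
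$$\hh(x)\le C\bigl(H+h_X+\varrho(x)\bigr),$$
where $\varrho(x)$ is the square of the N\'eron--Tate distance from $x$ to the real span of the $P_j$.
\end{theorem}

In particular $\varrho$ vanishes on the \emph{division group} of the $P_j$, which consists of the algebraic points having a nonzero multiple in $\Z P_1+\cdots+\Z P_r$. The heights of the $P_j$ need not be comparable.

Since $K$ is free, solutions of (I) are plentiful. On a Weierstrass cubic, take any point whose abscissa is an algebraic integer with all conjugates of modulus between $B$ and $B^2$. For large $B$ it satisfies (I) at the infinite places, with $\lambda_v=1$ and $\varepsilon=1/7$.

For points lying on $X$, the generators may be close to the origin at any places. For nonzero $P_1,\dots,P_r$, define their logarithmic greatest common divisor, as in \cite{Si2}, by
$$\mathfrak g(P_1,\dots,P_r)=\sum_v n_v\min_j\bigl(-\log\dist_v(P_j,0)\bigr).$$

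\begin{theorem}[Second main theorem]\label{T2}
Let $P_1,\dots,P_r\in A(\Qb)$ be nonzero, with $\hh(P_j)\le H$. Let $0<\gamma\le\min\{H,\mathfrak g(P_1,\dots,P_r)\}$ and put $C=(2dH/\gamma)^\kappa$. If $\gamma\ge2C\eta$, then every $x\in X\setminus Z_X$ in the division group of the $P_j$ satisfies $\hh(x)\le C(H+h_X)$.
\end{theorem}

The condition $\gamma\ge 2C\eta$ holds when $\gamma\ge H^{1-1/(2\kappa+2)}$ and $H$ exceeds a computable function of $A$, $r$ and $d$.

The third theorem shows that the hypothesis can hold for a whole Mordell--Weil group. It concerns rational points, so it falls within the scope of the announcements mentioned in \S1.

\begin{theorem}[Third main theorem]\label{T3}
Let $g,d\ge1$ and $0<\varepsilon\le1$. There are a computable $c$ and infinitely many tuples of distinct primes $(q,p_1,\dots,p_g)$ with the following properties. Let $A'$ be the product of the curves $y^2=x^3-p_iqx$, in its Segre embedding. Then $A'(\Q)$ has rank $g$ and is Zariski dense. Moreover, the bound $h(x)\le c(\log q+h_X)$ holds in each of these cases:
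\begin{description}
\item[a)] $X\subset A'$ is defined by rational forms of degree $\le d$ and height $\le h_X$, and $x\in X(\Q)\setminus Z_X$.
\item[b)] $f$ is an integer form of degree $\le d$ and height $\le h_X$, and $x\in A'(\Q)$, written with coprime integer coordinates, satisfies $0<|f(x)|\le(\max_j|x_j|)^{\deg f-\varepsilon}$.
\end{description}
\end{theorem}

\begin{corollary}[of Theorem \ref{T2}]\label{C1}
There is a computable $c=c(A,d,h_X)$ such that, for every nonzero $y\in A(\Qb)$ and every $n\ge1$ with $ny\in X\setminus Z_X$,
$$\mathfrak g(y)\le cH\bigl(H^{-1/(\kappa+1)}+n^{-2/\kappa}\bigr),\qquad\text{where } H=\hh(y)+\eta .$$
\end{corollary}

\begin{corollary}[of Theorem \ref{T2}]\label{C2}
There is a computable $c=c(A)$ with the following property. Let $F/K$ be a quadratic extension, with relative discriminant $\mathfrak d$, and put $\Delta=[F:\Q]^{-1}\log N\mathfrak d$. Let $P_1,\dots,P_r\in A(F)$ have trace zero over $K$, and let $H\ge\max\{\Delta,\hh(P_1),\dots,\hh(P_r)\}$. Suppose that $\Delta>0$ and $\Delta\ge cC$, where $C=(16dH/\Delta)^\kappa$. Then every $x\in X\setminus Z_X$ in the division group of the $P_j$ satisfies $\hh(x)\le4C(H+h_X)$.
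\end{corollary}

When $H/\Delta$ is bounded, this is linear in the logarithmic discriminant, uniformly in $K$.

Here is the plan of the proof. We work on a product of subvarieties containing $x$ and the anchors $P_j$, with local coordinates provided by \S\ref{loc}. In \S\ref{multi} we introduce a line bundle which has small height at our point and depends on a small parameter $\delta$. If the anchor factors have total dimension $u$, its normalized volume is at least of order $\delta^u$.

In \S\ref{aux} we ask for sections vanishing to relative order $\theta$ along $\{0\}\times X$. Because the target of the anchors is a point, this costs only about $\theta^{u+1}$ conditions, whatever the dimension of $X$. So we can take $\delta/\theta$ as small as we like. When $x\in X$, both exponents drop by one.

The product formula (\S\ref{extra}) and the product theorem (\S\ref{vojta}) then give a smaller product of subvarieties, and we descend to a contradiction. The same inequality shows in \S\ref{mumford} that independent anchors are quasi-orthogonal.

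The general scheme is that of Vojta \cite{Vo} and Faltings \cite{Fa}. The representation of sections by tuples of forms comes from Bombieri \cite{Bo2}. The effective descent by projections and norms follows R\'emond \cite{Re1,Re3}.

\medskip
\noindent{\bf Conventions.---} Subvarieties are taken over $\Qb$. The essential minimum $\mu(Y)$ is the infimum of the numbers $t$ such that the points of height $\le t$ are dense in $Y$. The symbol $O(1)$ denotes a computable constant depending only on $N$, $\deg A$ and $r$. The parameter $\Lambda$ is always $\ge2$, so $\LO$ absorbs such constants.

\section{Local parametrization of a subvariety}\label{loc}

Let $Y\subset\PP^{N'}$, with $N'=O(1)$, be irreducible of dimension $u\ge0$ and degree $\le\Lambda$. Let $y\in Y$, and put $\mu'=\mu(Y)+1$.

\begin{lemma}\label{proj}
There are linear forms $\ell_0,\dots,\ell_u$, with integer coefficients in $[0,\Lambda]$ and no common zero on $Y$, such that $\ell_0$ is a coordinate not vanishing at $y$. Let $Q_j(\ell_0,\dots,\ell_u,Z)$ be the monic minimal polynomial of the coordinate $X_j$ on $Y$ over $\Qb(\ell_0,\dots,\ell_u)$. It is a form of degree $\le\Lambda$, and $h(Q_j)\le\LO\mu'$.
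\end{lemma}

\begin{proof}
Once $\ell_0,\dots,\ell_{k-1}$ are chosen, their zero set in $Y$ has at most $\Lambda$ components. Pick a point on each. A nonzero polynomial of degree $\le\Lambda$ does not vanish at all integer points of $[0,\Lambda]^{N'+1}$, so we can choose $\ell_k$ nonzero at these points.

The homogeneous coordinate ring of $Y$ is then integral of degree $\deg Y$ over $\Qb[\ell_0,\dots,\ell_u]$. Hence $Q_j$ is a form of degree $\le\Lambda$. Up to a scalar, it is the only form of its degree vanishing at $(\ell(z),z_j)$ for all $z\in Y$ with $h(z)\le\mu'$. These are linear conditions of height $\le\LO\mu'$ in $\LO$ unknowns, and Lemma \ref{siegel} applies.
\end{proof}

Put $\Theta_v=\max_jL_v(Q_j)\ge1$. The usual bound for the roots of a monic polynomial gives, for each $\overline{K_v}$-point $z$ of the cone over $Y$,
\begin{equation}\label{theta}
H_v(z)\le\Theta_vH_v(\ell(z)),\qquad\text{where}\quad\sum_vn_v\log\Theta_v\le\LO\mu' .
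\end{equation}

Now take at most $r+1$ such varieties $Y_i$, with their linear forms. Put $W=\prod Y_i$ and $\Omega=\prod\deg Y_i$. Let $G$ be a form of multidegree $(a_i)$ which is nonzero on $W$. Its norm $G^*$ is a nonzero form in the linear forms $\ell$, of multidegree $(\Omega a_i)$. The quotient $G^*/G$ is integral over the coordinate ring of $W$.

\begin{lemma}\label{norm}
We have $h(G^*)\le\LO\bigl(h(G)+\sum_ia_i(\mu(Y_i)+1)\bigr)$.
\end{lemma}

\begin{proof}
At a general point of the $v$-adic unit polydisc, $G^*$ is a product of $\Omega$ values of $G$. By \eqref{theta} it is at most $(L_v(G)\prod_i\Theta_{i,v}^{a_i})^\Omega$ there. This also bounds $H_v(G^*)$, by Cauchy's inequalities. Take logarithms and sum over $v$.
\end{proof}

\begin{lemma}\label{cut}
\begin{description}
\item[a)] Let $Z\subsetneq\PP^u$ be irreducible and contain $\ell(y)$. Then $y$ lies on an irreducible $Y'\subsetneq Y$ with $\deg Y'\le\Lambda\deg Z$ and $\mu(Y')\le\mu(Z)+\LO\mu'$.
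\item[b)] Let a form $G$ of degree $\le\Lambda$ vanish at $y$ but not on $Y$. Then $y$ lies on an irreducible $Y'\subsetneq Y$ with $\deg Y'\le\Lambda^3$ and $\mu(Y')\le\LO(h(G)+\mu')$.
\end{description}
\end{lemma}

\begin{proof}
a) The map $\ell:Y\to\PP^u$ is finite and surjective, with normal target. So each component of $\ell^{-1}(Z)$ maps onto $Z$, and the fibres have at most $\Lambda$ points. Take a component through $y$ and use \eqref{theta}.

b) The norm $G^*$ has degree $\le\Lambda^2$ and vanishes at $\ell(y)$. Let $Z$ be a component of its zero set through $\ell(y)$, and choose a variable occurring in the equation of $Z$. The points of $Z$ whose other coordinates are roots of unity are dense in $Z$. At a general such point, the chosen coordinate is a root of a nonzero polynomial of height $\le h(G^*)+O(\log\Lambda)$. Hence $\mu(Z)\le h(G^*)+O(\log\Lambda)$. Apply Lemma \ref{norm} and a).
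\end{proof}

For a power series, let $\|\cdot\|_{v,\rho}$ be the supremum on the polydisc of radius $\rho$ if $v$ is infinite, and the Gauss norm of that radius if $v$ is finite. Both norms are submultiplicative and satisfy Cauchy's inequalities.

\begin{lemma}\label{param}
At least one of the following holds.
\begin{description}
\item[1)] $y$ lies on an irreducible $Y'\subsetneq Y$ with $\deg Y'\le\Lambda^3$ and $\mu(Y')\le\LO\mu'$.
\item[2)] $Y$ is smooth at $y$, and in the chart $\ell_0=1$ the functions $\tau_k=\ell_k-\ell_k(y)$, $1\le k\le u$, are local parameters. There are radii $0<\rho_v\le1$ with
$$\sum_vn_v\log(1/\rho_v)\le\LO(h(y)+\mu')$$
such that the expansions $z_j(\tau)$ of the coordinates satisfy $\|z_j-y_j\|_{v,\xi\rho_v}\le\xi$ for $0<\xi\le1$.
\end{description}
\end{lemma}

\begin{proof}
The form $(\partial Q_j/\partial Z)(\ell,X_j)$ is nonzero on $Y$. If it vanishes at $y$ for some $j$, Lemma \ref{cut} b) gives 1). Otherwise each $X_j-y_j$ lies in the ideal generated by the $\tau_k$ in the local ring at $y$. This proves the first sentence of 2).

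The series $w=z_j-y_j$ is a root of $Q_j(1,\ell(y)+\tau,y_j+w)$. Normalize this polynomial so that the coefficient of $w$ is $1$, and write it as $w-\Phi(\tau,w)$. Every monomial of $\Phi$ is divisible by $w^2$ or by some $\tau_k$. The numbers $l_v=L_v(w-\Phi)\ge1$ satisfy $\sum n_v\log l_v\le\LO(h(y)+\mu')$.

If $v$ is infinite and $|\tau_k|_v\le(4l_v)^{-2}$, then $w\mapsto\Phi(\tau,w)$ is a contraction of the disc $|w|_v\le(4l_v)^{-1}$. If $v$ is finite, choose $\pi$ with $|\pi|_v=1/l_v$. Then $\pi^{-1}\Phi(\pi^2\tau,\pi w)$ has $v$-integral coefficients, and by iteration so does $\pi^{-1}w(\pi^2\tau)$.

In both cases $w$ has norm $\le1$ at the radius $(4^{e_v}l_v)^{-2}$. Let $\rho_v$ be the least of these radii as $j$ varies. Since $w(0)=0$, Schwarz's lemma concludes the proof.
\end{proof}

\section{The line bundle and its multidegrees}\label{multi}

Let $m\ge1$ and $r_0=1$, and let $r_1,\dots,r_m\ge1$ satisfy $R:=\sum_{i=0}^m r_i\le r+1$. Give $B_i=A^{r_i}$ its Segre embedding, with hyperplane bundle $L_i$. The height of a point of $B_i$ is the sum of the heights of its components. Its distance to the origin is the largest of their distances.

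Let $s_0=1,s_1,\dots,s_m$ be positive integers. Let $b_i=(b_{ij})_j\in\Z^{r_i}$, with $b_0=1$ and $|b_i|:=\max_j|b_{ij}|\le s_i$. Define
$$\phi:B=\prod_{i=0}^mB_i\longrightarrow A,\qquad \phi(z)=\sum_i b_i\cdot z_i=\sum_{i,j}b_{ij}z_{ij}.$$
Let $y=(y_0,\dots,y_m)\in B(K)$. Let $T>0$ and $C\ge1$, and put $\sigma=T/C$. Until the end of \S\ref{first} we assume:
\begin{description}
\item[$\mathrm H_1$:] $s_i\ge Cs_{i-1}$ for $i\ge1$, \ $s_m^2\eta\le\sigma$, \ and $s_i^2h(y_i)\le\Lambda T$ for $i\ge0$.
\item[$\mathrm H_2$:] For $i\ge1$ the components of $y_i$ are independent over $\Z$, and $\dist_v(y_i,0)\le\exp(-\lambda_vT/s_i^2)$ for $v\in S$.
\item[$\mathrm H_3$:] $\hh(\phi(y))\le\sigma$, and $|b_k|\ge s_k/\Lambda$ for some $k\ge1$.
\item[$\mathrm H_4$:] $d\le\Lambda$, \ $h_X\le\sigma$, \ $y_0\notin Z_X$, \ and $\dist_v(y_0,X)\le\exp(-\lambda_vT)$ for $v\in S$.
\end{description}
These hypotheses remain true when $\Lambda$ increases. We distinguish two cases.
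\begin{description}
\item[Case (a):] $y_0\notin X$. Fix a defining form $f$ with $f(y_0)\ne0$, scaled to have a coefficient equal to $1$.
\item[Case (b):] $y_0\in X$. In this case, read $H_v(f)=1$ and $h(f)=0$ in the estimates below.
\end{description}

\begin{lemma}\label{psi}
There is a morphism $\psi=(\psi_0:\cdots:\psi_J):B\to\PP^J$, with $J=O(1)$, such that
$$\psi^*\mathcal O(1)+\phi^*L=R\sum_is_i^2L_i\quad\text{in }\operatorname{Pic}B,$$
$$\Bigl|h(\psi(z))+\hh(\phi(z))-R\sum_is_i^2h(z_i)\Bigr|\le2R^2\sigma\qquad(z\in B).$$
\end{lemma}

\begin{proof}
Call $w_1,\dots,w_R$ the homomorphisms $z\mapsto b_{ij}z_{ij}$. Any even quadratic function $\mathfrak q$ with $\mathfrak q(0)=0$ satisfies
$$\mathfrak q\Bigl(\sum_l w_l\Bigr)+\sum_{l<l'}\mathfrak q(w_l-w_{l'})=R\sum_l\mathfrak q(w_l).$$
This applies to $\hh$, and also to $w\mapsto w^*L$ by the theorem of the cube.

Let $\psi$ be the Segre product of the following maps to $\PP^N$: the differences $w_l-w_{l'}$ for $l<l'$, and the maps which raise each coordinate of $z_{ij}$ to the power $R(s_i^2-b_{ij}^2)$. Both assertions follow, the second by \eqref{eta} and $\mathrm H_1$.
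\end{proof}

We say that a product $W=\prod Y_i$ of irreducible subvarieties $Y_i\subset B_i$ is \emph{$\Lambda$-controlled} if
$$y_i\in Y_i,\qquad\deg Y_i\le\Lambda,\qquad s_i^2\mu(Y_i)\le\Lambda\sigma\qquad(0\le i\le m).$$
Fix such a product until the end of \S\ref{extra}. In case (b), assume also that $Y_0\subset X$. Put
$$u_i=\dim Y_i,\qquad u=u_1+\cdots+u_m,\qquad n=u_0+u .$$
Put $\omega=u$ in case (a), and $\omega=u-1$ in case (b). For rational $0<\delta\le1$, consider the ample class
$$\mathcal M=\phi^*L+\delta\sum_is_i^2L_i .$$

\begin{lemma}\label{vol}
If $C\ge\LO$, then $u_i\ge1$ for $i\ge1$, and
$$\mathcal M^n\cdot W\ge\Lambda^{-O(1)}\delta^\omega\prod_is_i^{2u_i},$$
with constants independent of $\delta$.
\end{lemma}

\begin{proof}
For $i\ge1$, \eqref{liou} and $\mathrm H_2$ give $s_i^2h(y_i)\ge T>\Lambda\sigma$. So $Y_i$ is not a point.

All summands of $\mathcal M$ are nef, so it suffices to bound one term of $\mathcal M^n$ from below. In case (a) we take
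$$(\phi^*L)^{u_0}\prod_{i\ge1}(\delta s_i^2L_i)^{u_i}\cdot W=\delta^u\prod_is_i^{2u_i}\deg Y_i .$$

In case (b), let $k$ be as in $\mathrm H_3$. Let $\mathcal C$ be the irreducible curve cut on $Y_k$ by $u_k-1$ general hyperplanes. For $a\in\Z^{r_k}$ put
$$\mathfrak q(a)=\bigl((z_0+a\cdot z_k)^*L\bigr)^{u_0+1}\cdot(Y_0\times\mathcal C)\in\Z_{\ge0}.$$
Then
$$(\phi^*L)^{u_0+1}(\delta s_k^2L_k)^{u_k-1}\prod_{i\ne0,k}(\delta s_i^2L_i)^{u_i}\cdot W\ \ge\ \delta^{u-1}\,\frac{\mathfrak q(b_k)}{s_k^2}\prod_is_i^{2u_i}.$$

The K\"unneth components of $(z_0+a\cdot z_k)^*L$ of types $(2,0)$, $(1,1)$ and $(0,2)$ are homogeneous in $a$ of degrees $0$, $1$ and $2$. Since $\mathcal C$ is a curve, $\mathfrak q$ is therefore a quadratic form. On a standard basis vector it is at most $(2L_0+2L_k)^{u_0+1}\cdot(Y_0\times\mathcal C)\le\LO$. So its matrix is positive semidefinite, with entries in $\frac12\Z$ of size $\le\LO$. If it is definite, its least eigenvalue is $\ge\Lambda^{-O(1)}$, and $\mathrm H_3$ finishes the proof.

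Suppose it is not definite. Cramer's rule gives an integer vector $a\ne0$ with $|a|\le\LO$ and $\mathfrak q(a)=0$. Then $Y_0+a\cdot\mathcal C$ has dimension $u_0$, so all differences of points of $a\cdot\mathcal C$ stabilize $Y_0$. The stabilizer is finite, because $y_0\in Y_0\subset X$ and $y_0\notin Z_X$.

Thus $z\mapsto a\cdot z$ is constant on $\mathcal C$. It is then constant on $Y_k$: otherwise a hyperplane would pull back to a nonzero effective divisor, which has positive degree on $\mathcal C$. Evaluating at a point of $Y_k$ of height $\le\mu(Y_k)+1$, we get
$$s_k^2\,h(a\cdot y_k)\le\LO\sigma .$$
On the other hand $a\cdot y_k\neq0$, by $\mathrm H_2$. So \eqref{liou}, \eqref{eta} and $\mathrm H_2$ give
$$s_k^2\,h(a\cdot y_k)\ge T-r|a|s_k^2\eta\ge T-\LO\sigma .$$
For $C\ge\LO$ these two inequalities are incompatible.
\end{proof}

\section{The auxiliary functions}\label{aux}

Let $\theta\le1/\Lambda$ be the reciprocal of an integer, to be chosen shortly, and put $\delta=\theta/\lceil4R\Lambda\rceil$. Let $D$ be a sufficiently divisible integer, large in terms of all the other data. It will not appear in the final estimates. Put
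$$a_i=(R+\delta)s_i^2D,\qquad t_i=\theta s_i^2D,\qquad \Pi=D^n\prod_is_i^{2u_i}.$$
The following forms of multidegree $(a_i)$ are called \emph{admissible}:
\begin{itemize}
\item the monomials which, for some $i\ge1$, have degree $\ge t_i$ in those coordinates of $B_i$ that vanish at the origin;
\item in case (a), the products of $f^{t_0}$, taken in the coordinates of $B_0$, by a monomial.
\end{itemize}
Let $U$ be the part of multidegree $(a_i)$ of the coordinate ring of $W$. As $D$ is large, $U=H^0(W,\sum a_iL_i)$. Let $U'\subset U$ be spanned by the admissible forms. Choose a set $\mathcal B$ of admissible forms giving a basis of $U'$.

\begin{proposition}\label{sieg}
Suppose $C\ge\LO$. For a suitable $\theta\ge\Lambda^{-O(1)}$, there are linear combinations $G_0,\dots,G_J$ of the elements of $\mathcal B$, not all zero, such that
\begin{equation}\label{prop}
G_j\psi_k^D=G_k\psi_j^D\quad\text{on }W\qquad(0\le j,k\le J).
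\end{equation}
The vector $\mathbf c$ of all their coefficients satisfies $h(\mathbf c)\le\LO\sigma D$.
\end{proposition}

\begin{proof}
Let $\mathcal H_i$ be the Hilbert function of $Y_i$. The quotient $U/U'$ is a tensor product with one factor for each $i$.

For $i\ge1$, this factor is spanned by monomials divisible by the $(a_i-t_i)$-th power of the first coordinate. So it has dimension $\le\mathcal H_i(t_i)\le2\Lambda t_i^{u_i}$. For $i=0$, its dimension is $\mathcal H_0(a_0)\le\LO D^{u_0}$ in case (b). In case (a) it is
$$\mathcal H_0(a_0)-\mathcal H_0(a_0-t_0\deg f)\le\LO\theta D^{u_0},$$
since $f$ is nonzero on $Y_0$. With Lemma \ref{vol} and the asymptotic Riemann--Roch theorem, we obtain in both cases
$$\dim U/U'\le\LO\theta^{\omega+1}\Pi,\qquad h^0(W,D\mathcal M)\ge\Lambda^{-O(1)}\theta^\omega\Pi ,$$
with constants independent of $\theta$. We can therefore fix $\theta\ge\Lambda^{-O(1)}$ so that
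$$(J+1)\dim U/U'\le\tfrac12h^0(W,D\mathcal M).$$

Let $V\subset (U')^{J+1}$ be the space of solutions of \eqref{prop}. By Lemma \ref{psi}, a section $s$ of $D\mathcal M$ gives a solution $(s\psi_j^D)_j$ in $U^{J+1}$, and this map is injective. Hence $\dim V\ge\frac12h^0(W,D\mathcal M)$. As $\dim U\le\LO\Pi$, the number of unknowns is at most $\LO\dim V$.

It suffices to impose \eqref{prop} at the points $z\in W$ with $s_i^2h(z_i)\le2\Lambda\sigma$ for all $i$, since these are dense. Each nonzero equation so obtained has height at most
$$\sum_ia_ih(z_i)+t_0\bigl(h(f)+\Lambda\log(N+1)\bigr)+Dh(\psi(z))\le\LO\sigma D,$$
by Lemma \ref{psi}. Now apply Lemma \ref{siegel}. Its logarithmic term is $o(D)$.
\end{proof}

Expanding $f^{t_0}$, we see that each nonzero $G_j$, regarded as a polynomial, also has height $\le\LO\sigma D$.

\section{Extrapolation}\label{extra}

Assume that alternative 2) of Lemma \ref{param} holds for every pair $(Y_i,y_i)$, with radii $\rho_{i,v}$. Expand the $G_j$ at $y$ in the local parameters $\tau=(\tau_0,\dots,\tau_m)$, where $\tau_i$ has $u_i$ components. Give the monomial $\tau^\alpha$ the weight $\sum_i|\alpha_i|/s_i^2$, where $|\alpha_i|$ is its degree in $\tau_i$. Let $\iota$ be the least weight of a monomial occurring in some $G_j$.

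\begin{proposition}\label{index}
If $C\ge\LO$, then $\iota\ge\Lambda^{-O(1)}D$.
\end{proposition}

\begin{proof}
Let $\tau^\alpha$ be a monomial of weight $\iota$ which occurs, and let $g_j$ be its coefficient in $G_j$. No proper divisor of $\tau^\alpha$ occurs in any $G_j$. So \eqref{prop} shows that the nonzero vector $\mathbf g=(g_j)$ is proportional to $(\psi_j(y)^D)$. By Lemma \ref{psi} and $\mathrm H_3$,
\begin{equation}\label{low}
h(\mathbf g)=Dh(\psi(y))\ge RD\sum_is_i^2h(y_i)-(2R^2+1)\sigma D .
\end{equation}

For the upper bound, fix a place $v$ and put $\xi_{i,v}=\exp(-\lambda_vT/s_i^2)$. We work on the polydisc with radii $\xi_{i,v}\rho_{i,v}$. In our charts $H_v(y_i)\ge1$. Lemma \ref{param}, $\mathrm H_2$ and $\mathrm H_4$ give three estimates there.
\begin{itemize}
\item Each coordinate of $B_i$ has norm $\le2^{e_v}H_v(y_i)$.
\item For $i\ge1$, each coordinate vanishing at the origin has norm $\le2^{e_v}\xi_{i,v}H_v(y_i)$.
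\item In case (a), $f$ has norm $\le(2N+2)^{e_v\deg f}\xi_{0,v}H_v(f)H_v(y_0)^{\deg f}$.
\end{itemize}
Now $\xi_{i,v}^{t_i}=\exp(-\lambda_v\theta TD)$ for every $i$. Hence each admissible form has norm at most
$$E_v=\exp(-\lambda_v\theta TD)\,H_v(f)^{t_0}\,(2N+2)^{e_v\sum a_i}\prod_iH_v(y_i)^{a_i}.$$
Cauchy's inequalities give
$$H_v(\mathbf g)\le(\#\mathcal B)^{e_v}H_v(\mathbf c)\,E_v\prod_i(\xi_{i,v}\rho_{i,v})^{-|\alpha_i|}.$$
By Lemma \ref{param} and $\mathrm H_1$ we have $-\sum_vn_v\log(\xi_{i,v}\rho_{i,v})\le\LO T/s_i^2$. Summing over $v$ therefore yields
\begin{equation}\label{up}
h(\mathbf g)\le(R+\delta)D\sum_is_i^2h(y_i)-\theta TD+\LO\sigma D+\LO T\iota .
\end{equation}

Compare \eqref{low} with \eqref{up}, and use $\delta\sum s_i^2h(y_i)\le\delta R\Lambda T\le\theta T/4$. We find
$$\tfrac34\theta\le\LO/C+\LO\iota/D .$$
Since $\theta\ge\Lambda^{-O(1)}$, the proposition follows.
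\end{proof}

\section{A height inequality of Vojta type}\label{vojta}

\subsection{First theorem}\label{first}

\begin{theorem}\label{V1}
There is an integer $\kappa_0=O(1)$ such that $\mathrm H_1$--$\mathrm H_4$ cannot all hold when $C\ge\Lambda^{\kappa_0}$.
\end{theorem}

\begin{proof}
We claim that there is an integer $c_0=O(1)$ with the following property. If $C\ge\Lambda^{c_0}$, then every $\Lambda$-controlled product $W$ strictly contains a $\Lambda^{c_0}$-controlled product.

Suppose first that we are in case (b) and $Y_0\not\subset X$. Then we apply Lemma \ref{cut} b) to a defining form of $X$. If alternative 1) of Lemma \ref{param} holds for some $Y_i$, we are also done.

Otherwise Propositions \ref{sieg} and \ref{index} apply. Take a $G_j$ which is nonzero on $W$, and let $G^*$ be its norm. By Lemma \ref{norm}, $h(G^*)\le\LO\sigma D$.

The function $G^*/G_j$ is integral over the local ring of $W$ at $y$. This ring is regular, so it contains $G^*/G_j$. Thus every monomial in the expansion of $G^*$ has weight $\ge\iota$. Relative to its multidegree $(\Omega a_i)$, the form $G^*$ therefore has index at least
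$$\frac{\iota}{\Omega(R+\delta)D}\ge\Lambda^{-O(1)}$$
at the image of $y$ in $\prod\PP^{u_i}$. If $u_0=0$, we omit the factor $\PP^0$.

Consecutive degrees have ratio $\ge C^2$, so Theorem \ref{product} applies. It gives an $i$ and an irreducible $Z\subsetneq\PP^{u_i}$, containing the image of $y_i$, with
$$\deg Z\le\LO,\qquad s_i^2\mu(Z)\le\LO\sigma .$$
Lemma \ref{cut} a) now proves the claim.

Torsion points are dense in $B_i$, so $\mu(B_i)\le r\eta$. After increasing $c_0$, the product $B$ itself is therefore $\Lambda^{c_0}$-controlled. Put $\kappa_0=c_0^{N(r+1)+2}$. If $C\ge\Lambda^{\kappa_0}$, we can apply the claim $\dim B+1$ times in succession. Each application lowers the dimension, which is impossible.
\end{proof}

\subsection{Choice of the parameters $m$ and $s_i$}

\begin{theorem}\label{V2}
There is $\kappa_1=O(1)$ with the following property. Let $\Lambda\ge\max\{2,d,1/\varepsilon\}$, $C\ge\Lambda^{\kappa_1}$ and $T\ge Ch_X$. Let $P_1,\dots,P_k$, with $1\le k\le r$, be independent solutions of {\rm(I)}. Put $H_j=\hh(P_j)$, and let $b\in\Z^k$. Suppose that
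$$C\eta\le H_j\le T/C,\qquad T/\Lambda\le\max_jb_j^2H_j\le\Lambda T .$$
If $x\in A(K)\setminus Z_X$ satisfies $\dist_v(x,X)\le\exp(-\lambda_vT)$ for $v\in S$, then
$$\hh\Bigl(x+\sum_jb_jP_j\Bigr)>T/C .$$
\end{theorem}

\begin{proof}
Suppose the conclusion is false. Put $c=3r+4$, $\nu=2c\kappa_0+2$ and $\kappa_1=\nu^r$. Order the $H_j$ decreasingly. Among the $r$ intervals $(\Lambda^{\nu^l},\Lambda^{\nu^{l+1}}]$, $0\le l<r$, there is one containing no ratio $H_j/H_{j+1}$. Write it as $(\Lambda_1,\Lambda_1^\nu]$.

Cut the list of the $P_j$ at each ratio exceeding $\Lambda_1^\nu$. This gives blocks $y_1,\dots,y_m$, with corresponding blocks of $b$. Within a block the heights differ by a factor of at most $\Lambda_1^r$. Let $H^{(i)}$ be the least height in the $i$-th block, and put
$$y_0=x,\qquad s_i=\Bigl\lceil\sqrt{\Lambda T/H^{(i)}}\Bigr\rceil,\qquad\Lambda'=\Lambda_1^c,\qquad C'=(\Lambda')^{\kappa_0}.$$
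Then $\Lambda T\le s_i^2H^{(i)}\le4\Lambda T$. We also have $\Lambda'\ge8r^2\Lambda\Lambda_1^r$ and $C\ge\Lambda_1^\nu=(\Lambda_1C')^2$. The entries of the $i$-th block of $b$ have absolute value $\le s_i$. We check the hypotheses of \S\ref{multi} with the parameters $\Lambda'$ and $C'$.
\begin{description}
\item[$\mathrm H_1$:] We have $s_1\ge C^{1/2}\ge C'$, and $s_i/s_{i-1}\ge\frac12\Lambda_1^{\nu/2}\ge C'$ for $i\ge2$. Next, $s_m^2\eta\le4\Lambda T/C\le T/C'$. Finally $s_i^2h(y_i)\le8r\Lambda\Lambda_1^rT$ for $i\ge1$, and $h(x)\le\eta+2T/C+2r^2\Lambda T\le\Lambda'T$.
\item[$\mathrm H_2$:] In the $i$-th block, $\varepsilon H_j\ge H^{(i)}/\Lambda\ge T/s_i^2$.
\item[$\mathrm H_3$:] The first part follows from our assumption. Some $j$, say in the $i$-th block, has $b_j^2H_j\ge T/\Lambda$. For it, $|b_j|\ge s_i/(2\Lambda\Lambda_1^{r/2})\ge s_i/\Lambda'$.
\item[$\mathrm H_4$:] This is part of the hypotheses.
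\end{description}
This contradicts Theorem \ref{V1}.
\end{proof}

\section{A height inequality of Mumford type}\label{mumford}

\begin{theorem}\label{M}
Put $C_1=(2/\varepsilon)^{\kappa_1}$. Let $P_1,\dots,P_k$, with $k\le r$, be independent solutions of {\rm(I)} with $\hh(P_j)\ge C_1\eta$. Then for all $b\in\Z^k$,
$$\max_jb_j^2\,\hh(P_j)\le C_1\,\hh\Bigl(\sum_jb_jP_j\Bigr).$$
\end{theorem}

\begin{proof}
Let $b\ne0$, and call $T$ the left-hand side. Both sides are homogeneous of degree $2$ in $b$, so we may assume that $T\ge C_1\max_j\hh(P_j)$. Apply Theorem \ref{V2} with $\Lambda=2/\varepsilon$, $C=C_1$, $x=0$ and $X=\{0\}$. This $X$ is defined by coordinates, so $d=1$ and $h_X=0$.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\subsection{The first main theorem}

We may replace the $P_j$ by a maximal independent subfamily. Put $\Lambda=4r^2dC_1/\varepsilon$ and $C_2=\Lambda^{\kappa_1}$. Choose $\kappa=O(1)$ so that $C=(2d/\varepsilon)^\kappa\ge4r^2C_2/\varepsilon$.

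Suppose that $\hh(x)>C(H+h_X+\varrho(x))$. Project $-x$ orthogonally onto the real span of the $P_j$, and round its coordinates to integers $b_j$. Then
$$\hh\Bigl(x+\sum b_jP_j\Bigr)\le\varrho(x)+r^2H\le r^2\hh(x)/C\le\hh(x)/4 .$$
Hence $\hh(\sum b_jP_j)$ lies between $\hh(x)/4$ and $4\hh(x)$. The triangle inequality and Theorem \ref{M} give
$$\hh(x)/(4r^2)\le\max_jb_j^2\,\hh(P_j)\le4C_1\hh(x).$$
Thus Theorem \ref{V2} applies with $\Lambda$, $C_2$ and $T=\varepsilon\hh(x)$. But $r^2\hh(x)/C\le T/C_2$, which contradicts its conclusion. \hfill$\blacksquare$

\subsection{The second main theorem}

Enlarge $K$ so that $x$ and the $P_j$ are rational. Put
$$\lambda_v=\frac{\min_j(-\log\dist_v(P_j,0))}{\mathfrak g(P_1,\dots,P_r)},\qquad S=\{v:\lambda_v>0\},\qquad\varepsilon=\frac\gamma H .$$
The $P_j$ satisfy (I). By \eqref{liou} and \eqref{eta}, $\hh(P_j)\ge\gamma-\eta\ge C\eta$. The point $x$ satisfies (II), and $\varrho(x)=0$. Theorem \ref{T1} gives the result. \hfill$\blacksquare$

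\subsection{The third main theorem}

Here implied constants may depend on $g$, $d$ and $\varepsilon$. Lemma \ref{primes} gives primes $q$ and $p_i=q+i^2z^2$, all $\equiv3\pmod8$, with $z^4\le q$ and $q$ arbitrarily large. By Lemma \ref{descent}, the $i$-th factor of $A'$ has rank one, and its point $(p_i,ip_iz)$ has infinite order. This proves the assertions about $A'(\Q)$.

Let $E$ be the curve $y^2=x^3-x$, and let $A=E^g$. On the $i$-th factor, divide $x$ by $(p_iq)^{1/2}$ and $y$ by $(p_iq)^{3/4}$. This defines an isomorphism $\chi:A'\to A$, induced by a diagonal matrix. It changes the heights of points and forms, and the logarithms of their archimedean norms, by $O(\log q)$.

The image $Q_i\in E$ of $(p_i,ip_iz)$ has abscissa $\xi$, where $1<\xi^2=p_i/q\le1+g^2q^{-1/2}$. At every infinite place, the abscissa of $2Q_i$ has modulus
$$\frac{(\xi^2+1)^2}{4|\xi|(\xi^2-1)}\ge\frac{q^{1/2}}{g^2}.$$
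So $\dist_v(2Q_i,0)\le q^{-1/5}$ when $q$ is large. Let $P_i\in A$ have $i$-th component $2Q_i$ and the other components zero. By \eqref{liou},
$$\tfrac15\log q-\eta\le\hh(P_i)\le c_1\log q$$
for a computable $c_1$. Let $S$ be the set of infinite places, with $\lambda_v=1$. The $P_i$ satisfy (I) with exponent $\varepsilon'=\min\{\varepsilon/2,1/(5c_1)\}$. For large $q$ their heights exceed the threshold of Theorem \ref{T1}. Moreover $\varrho$ vanishes on $\chi(A'(\Q))$.

Assertion a) follows from Theorem \ref{T1} applied to $\chi(X)$. For b), let $X'$ be defined by $f\circ\chi^{-1}$. Then $\chi(x)\notin X'$, and
$$\log\dist_v(\chi(x),X')\le-\varepsilon h(x)+O(\log q)\qquad(v\in S).$$
So either $h(x)=O(\log q)$, or $\chi(x)$ satisfies (II) with exponent $\varepsilon'$, in which case Theorem \ref{T1} applies. \hfill$\blacksquare$

\section{Proof of Corollaries \ref{C1} and \ref{C2}}

For Corollary \ref{C1}, put $\gamma=\mathfrak g(y)$, which we may assume positive. By \eqref{liou}, $\gamma\le H$. Let $C=(2dH/\gamma)^\kappa$. If $\gamma<2C\eta$, then $\gamma^{\kappa+1}<2\eta(2dH)^\kappa$, which gives the first term of the bound.

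Otherwise $\hh(y)\ge\gamma-\eta\ge\eta$, so $H\le2\hh(y)$. Theorem \ref{T2} applied to $x=ny$ gives $n^2\le C(2+h_X)$. Hence $\gamma\le2dH\bigl((2+h_X)/n^2\bigr)^{1/\kappa}$, which gives the second term. \hfill$\blacksquare$

\medskip
For Corollary \ref{C2}, choose an even integer $n_0$, depending only on $A$, such that the closure of $A$ in $\PP^N$ is an abelian scheme away from $n_0$. We discard the $P_j$ of finite order. If none remains, there is nothing to prove.

Let $\mathfrak p\nmid n_0$ be a prime of $K$ ramified in $F$, and let $w$ be the place above it. Conjugation acts trivially on the residue field and sends $P_j$ to $-P_j$. So $2P_j$ reduces to the origin, and
$$-n_w\log\dist_w(2P_j,0)\ge[F:\Q]^{-1}\log N\mathfrak p .$$
The ideal $\mathfrak d$ divides $4$ times the product of the ramified primes. Therefore
$$\mathfrak g(2P_1,\dots,2P_r)\ge\Delta-\log(2n_0).$$
Take $c=4\eta+2\log(2n_0)$. Then Theorem \ref{T2} applies to the points $2P_j$, with $\gamma=\Delta/2$ and with $4H$ in place of $H$. \hfill$\blacksquare$

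\section{Formulary}\label{form}

\subsection{The constant $\eta$}

A computable bound for $|h-\hh|$ comes from duplication formulas and Tate's limit. For Weierstrass cubics, explicit formulas are given in \cite[\S13]{Far}.

For the second inequality in \eqref{eta}, take forms $F_0,\dots,F_N$ representing addition, or subtraction, near $(0,0)$. Normalize them so that $F_0=1$ at that point, where the others vanish. Let $l_v=\max_jL_v(F_j)$, and let $t$ be the larger of the two distances. If $2^{e_v}l_vt<1$, then in the affine chart at the origin we have $|F_0-1|_v\le l_vt$, and $|F_j|_v\le l_vt$ for $j\ge1$. So $\dist_v(x\pm y,0)\le2^{e_v}l_vt$. Otherwise this inequality is trivial. We take for $c_v$ the larger of the two values of $\log(2^{e_v}l_v)$.

\subsection{Siegel's lemma}

\begin{lemma}\label{siegel}
Let $V\subset\Qb^{\,n}$ have dimension $k\ge1$ and be cut out by linear forms of height $\le t$. Then $V$ contains a nonzero vector of height at most $\frac nk(t+\log n)+1$.
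\end{lemma}

\begin{proof}
By Hadamard's inequality, the Euclidean height of $V$ satisfies $h_2(V)\le(n-k)(t+\frac12\log n)$. The absolute Siegel lemma \cite[Lemme 4.7]{DP} gives a nonzero vector of $V$ of Euclidean height at most $h_2(V)/k+\frac12\log k+1$.
\end{proof}

\subsection{The product theorem}

Let $G$ be a form of multidegree $(a_i)$. Its \emph{index} at a point is the least value of $\sum|\alpha_i|/a_i$ for which $\partial^\alpha G$ does not vanish there.

\begin{theorem}[Faltings, Evertse]\label{product}
For each $n$ there is a computable $c(n)$ with the following property. Let $u_1,\dots,u_k\ge1$ have sum $\le n$. Let $0<\rho\le1$ and put $M=(2/\rho)^{c(n)}$. Let $G\neq0$ be a form over $\Qb$ on $\prod\PP^{u_i}$, of positive multidegree $(a_i)$, with $a_i\ge Ma_{i-1}$. Suppose that $G$ has index $\ge\rho$ at the algebraic point $(z_i)$. Then for some $i$ there is an irreducible $Z\subsetneq\PP^{u_i}$, containing $z_i$, such that
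$$\deg Z\le M,\qquad a_i\,\mu(Z)\le M\Bigl(h(G)+\sum_ja_j\Bigr).$$
\end{theorem}

This is a weak form of the Corollary in \cite[\S1]{Ev}. That result bounds the Faltings height $h(Z)$, and $\mu(Z)\le h(Z)/\deg Z$ by \cite[Theorem 5.2]{Zh}. The case $k=1$ follows from the case $k=2$: raise $G$ to a power, multiply it by a coordinate on an extra factor $\PP^1$, and take a point of very large height on that factor.

\section{Appendix}

\begin{lemma}\label{primes}
For each $g$ there are arbitrarily large $q$ and integers $z\ge1$, with $z^4\le q$, such that $q+i^2z^2$ is a prime $\equiv3\pmod8$ for $0\le i\le g$.
\end{lemma}

\begin{proof}
Tao and Ziegler \cite[Theorem 1.3]{TZ} proved the following. Let $F_1,\dots,F_k$ be integer polynomials vanishing at $0$. Then any set of primes of positive relative upper density contains infinitely many configurations $q+F_1(z),\dots,q+F_k(z)$ with $z\ge1$.

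Apply this to the primes $\equiv3\pmod8$ in $\bigcup_j[100^j,2\cdot100^j]$, with the polynomials $i^2z^2$ $(0\le i\le g)$, $z^4$ and $4z^4$. Suppose that $q+z^4$ lies in the interval $[M,2M]$ and that $q$ lies in an earlier one. Then $q+4z^4\in[3M,8M]$, which is impossible. So $q$ and $q+z^4$ lie in the same interval, and $z^4\le q$. In particular $q$ is unbounded.
\end{proof}

\begin{lemma}\label{descent}
Let $p\equiv q\equiv3\pmod8$ be primes with $p-q=w^2$, where $w\ge1$ is an integer. Then $y^2=x^3-pqx$ has rank one over $\Q$, and $(p,pw)$ has infinite order.
\end{lemma}

\begin{proof}
We use descent by $2$-isogeny \cite[X.4.9, X.6.1]{Si1}. The torsion subgroup is generated by $(0,0)$, so $(p,pw)$ has infinite order. Let $I$ and $I'$ be the images in $\Q^*/\Q^{*2}$ of the rational points of $y^2=x^3-pqx$ and $y^2=x^3+4pqx$. Then $2^{\rm rank}=\#I\,\#I'/4$. Moreover $I\subset\langle-1,p,q\rangle$ and $pq\in I'\subset\langle2,p,q\rangle$.

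The equations $Z^2=-U^4+pqV^4$ and $Z^2=2U^4+2pqV^4$ have no nontrivial $p$-adic solution, because $-1$ and $2$ are nonresidues modulo $p$. So $-1\notin I$ and $2\notin I'$.

Solubility of $Z^2=pU^4+4qV^4$, or of $Z^2=2pU^4+2qV^4$, at both $p$ and $q$ would force $(\frac pq)=(\frac qp)$. This contradicts quadratic reciprocity. So $p,2p\notin I'$. Hence $\#I\le4$ and $\#I'=2$, and the rank is at most one.
\end{proof}

\begin{thebibliography}{AMZ}
\bibitem[AMZ]{AMZ} F. Amoroso, D. Masser, U. Zannier, \emph{Bounded height in pencils of finitely generated subgroups}, Duke Math. J. 166 (2017).
\bibitem[Bo1]{Bo1} E. Bombieri, \emph{On the Thue--Siegel--Dyson theorem}, Acta Math. 148 (1982).
\bibitem[Bo2]{Bo2} E. Bombieri, \emph{The Mordell conjecture revisited}, Ann. Scuola Norm. Sup. Pisa 17 (1990).
\bibitem[Bo3]{Bo3} E. Bombieri, \emph{Effective Diophantine approximation on $\mathbb G_m$}, Ann. Scuola Norm. Sup. Pisa 20 (1993).
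\bibitem[CVV]{CVV} S. Checcoli, F. Veneziano, E. Viada, \emph{The explicit Mordell conjecture for families of curves}, Forum Math. Sigma 7 (2019).
\bibitem[DP]{DP} S. David, P. Philippon, \emph{Minorations des hauteurs normalis\'ees des sous-vari\'et\'es des tores}, Ann. Scuola Norm. Sup. Pisa 28 (1999).
\bibitem[Ev]{Ev} J.-H. Evertse, \emph{An explicit version of Faltings' Product Theorem and an improvement of Roth's lemma}, Acta Arith. 73 (1995), 215--248.
\bibitem[Fa]{Fa} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. 133 (1991), 549--576.
\bibitem[Far]{Far} B. Farhi, \emph{Approximation diophantienne sur une courbe elliptique}, arXiv preprint, March 2006.
\bibitem[Me]{Me} J. B. Mello, \emph{On effective integral points in abelian varieties minus several ample divisors}, arXiv:2612.40668.
\bibitem[Re1]{Re1} G. R\'emond, \emph{In\'egalit\'e de Vojta en dimension sup\'erieure}, Ann. Scuola Norm. Sup. Pisa 29 (2000).
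\bibitem[Re2]{Re2} G. R\'emond, \emph{D\'ecompte dans une conjecture de Lang}, Invent. Math. 142 (2000).
\bibitem[Re3]{Re3} G. R\'emond, \emph{In\'egalit\'e de Vojta g\'en\'eralis\'ee}, Bull. Soc. Math. France 133 (2005).
\bibitem[Si1]{Si1} J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.
\bibitem[Si2]{Si2} J. H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. 145 (2005).
\bibitem[TZ]{TZ} T. Tao, T. Ziegler, \emph{The primes contain arbitrarily long polynomial progressions}, Acta Math. 201 (2008); corrected version, arXiv:math/0610050.
\bibitem[Vo]{Vo} P. Vojta, \emph{Siegel's theorem in the compact case}, Ann. of Math. 133 (1991).
\bibitem[Zh]{Zh} S. Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. 8 (1995).
\end{thebibliography}

\end{document}
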